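\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\DA}{\mathcal{D}\mathcal{A}}
\newcommand{\DaA}{\mathcal{D}_\alpha\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Sub}{\operatorname{Sub}_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\emph{#1 step.}}

\title[A short proof of the triangulated Popescu-Gabriel theorem]
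{A short proof of the Popescu-Gabriel theorem for triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Porta proved that the well generated algebraic triangulated categories
are the quotients of derived categories of small DG categories by
localizing subcategories generated by sets. We give a short proof of this
theorem, including the refinement which prescribes the DG category. It
rests on a factorization property of coproduct preserving triangle
functors defined on a derived category, which we establish by
d\'evissage on cell modules. From the theory of well generated
categories, only the definition is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Popescu and Gabriel \cite{PG}, each generator $G$ of a
Grothendieck category yields a fully faithful functor $\Hom(G,-)$ into a
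module category, and this functor has an exact left adjoint. The purpose
of this article is to give an elementary proof of the triangulated
counterpart of this result, which is due to Porta \cite{Porta}.

In that counterpart, the generator is replaced by a collection $\cg$ of
objects of a triangulated category $\ct$ with coproducts. Given an
infinite regular cardinal $\alpha$, one considers the following
conditions, introduced by Krause \cite{Krause01} to characterize Neeman's
well generated categories \cite{Neeman01}.
\begin{itemize}
\item[(G1)] Every non zero object of $\ct$ receives a non zero morphism
from an object of $\cg$.
\item[(G2)] The class of morphisms $f$ such that $\ct(G,f)$ is surjective
for all $G\in\cg$ is stable under coproducts.
\item[(G3)] Every morphism from an object of $\cg$ to a coproduct factors
through a subcoproduct with fewer than $\alpha$ terms.
\end{itemize}
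The category $\ct$ is \emph{well generated} if they hold for some $\alpha$
and some set $\cg$ with $\Sigma\cg=\cg$. It is \emph{algebraic} if it is
triangle equivalent to the stable category of a Frobenius category. As in
\cite{Porta}, a \emph{localization functor} is a fully faithful triangle
functor which has a left adjoint.

\begin{theorem}[{Porta \cite[Thm.~1.2 and Thm.~5.2]{Porta}}]
\label{thm:main}
For a triangulated category $\ct$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ct$ is algebraic and well generated;
\item[(ii)] $\ct$ is triangle equivalent to $\DA/\cn$, where $\DA$ is the
derived category of a small DG category $\ca$ and $\cn$ is a localizing
subcategory generated by a set of objects.
\end{itemize}
Suppose moreover that (i) holds and that $\cu\subseteq\ct$ is a
triangulated subcategory which is stable under coproducts of fewer than
$\alpha$ objects and satisfies (G1), (G2), (G3) for $\alpha$. Let
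$\cu_{gr}$ be the graded category with the objects of $\cu$ and the
morphism spaces $\bigoplus_{n\in\Z}\ct(U,\Sigma^nV)$. Then there are a
small DG category $\ca$ with $H^*(\ca)$ equivalent to $\cu_{gr}$ and a
localization functor $F:\ct\to\DA$ such that $H^0(FX)\cong\ct(-,X)|_\cu$,
naturally in $X$.
\end{theorem}

The proof in \cite{Porta} has four parts. It shows that (G2) and (G3)
survive when the generators are closed up under cones and coproducts of
fewer than $\alpha$ objects (Prop.~2.4 there). It uses coherent functors
to obtain a criterion for two well generated categories to be equivalent
(Lemma~2.3, Prop.~2.7, Thm.~2.8). It derives a localization theorem from
Neeman's theory of $\alpha$-compact objects and from Brown
representability for well generated categories (Thm.~3.10). Finally, it
determines generators for a certain quotient of $\DA$, in order to apply
the criterion (Thm.~4.5). Heider \cite{Heider} proved the analogue for
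spectral model categories, working with the same kind of quotient and
with Neeman's localization theorem. Lurie's description of presentable
stable $\infty$-categories \cite[\S1.4.4]{Lurie} starts from a hypothesis
on the enhancement instead of (G2) and (G3); on the difference, see the
warning in \cite[\S2]{Antieau}.

We replace this apparatus by one observation
(proposition~\ref{prop:factor}). \emph{If $L:\DA\to\ct$ is any triangle
functor commuting with coproducts and $\cg$ satisfies (G2) and (G3), then
every morphism $G\to LM$ with $G\in\cg$ factors through $L(C\to M)$ for a
DG module $C$ with fewer than $\alpha$ cells.} Applied to the left adjoint
of $F$, it shows directly that the adjunction morphisms are invertible. We
never have to check (G2) or (G3) for an enlarged set of generators, and we
use no abelian category of functors. The implication from (ii) to (i),
which is essentially Neeman's, is proved by a second short argument with
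cells. The only results we quote are basic facts on derived categories,
triangle quotients, adjoints and Frobenius categories. They are stated in
\ref{ss:def}, \ref{ss:cell}, \ref{ss:quot} and \ref{ss:alg}.

\subsection{Organization of the paper}
Section~\ref{s:wg} introduces cell modules and proves the factorization
property. In section~\ref{s:loc}, we show that the quotient of $\DA$ by a
set of objects is well generated. In section~\ref{s:main}, we construct
the left adjoint of $F$ and prove theorem~\ref{thm:main}.

\subsection{Sources}
The functor $F$, the morphisms $\sigma$ of \ref{ss:cont} and the
description of the image of $F$ are Porta's; the compactly generated case
is Keller's \cite[4.3]{Keller94}. A left adjoint of $F$ is also used by
Heider, who obtains it from a Quillen adjunction. We have not found
proposition~\ref{prop:factor} in the literature. Its closest relatives
concern the case where $L$ is the identity: Neeman's factorization theorem
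\cite[Thm.~4.3.3]{Neeman01} and, for compact objects, the argument of
\cite{Neeman92} and \cite[5.3]{Keller94}, which is phrased with finite
semi-free submodules in \cite[\S14.1]{Yekutieli}. Lemma~\ref{lem:roof} is
a cellular form of \cite[Prop.~3.9~a)]{Porta}, and the use of subcomplexes
of bounded size in localization goes back to Bousfield \cite{Bousfield}.
In the third step of the proof of theorem~\ref{thm:image}, we pass from
surjectivity to injectivity by a device of Rickard \cite{Rickard}.

\section{Well generated triangulated categories}
\label{s:wg}

\subsection{Definitions and conventions}
\label{ss:def}
We work over a commutative ring $k$. The letter $\alpha$ denotes an
infinite regular cardinal, and a family or a coproduct is
\emph{$\alpha$-small} if it has fewer than $\alpha$ terms. Triangulated
subcategories are full and closed under isomorphisms. They are
\emph{localizing} if they are stable under all coproducts.

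\begin{definition}
A \emph{set of $\alpha$-good generators} of a triangulated category with
coproducts is a set $\cg$ of objects with $\Sigma\cg=\cg$ which satisfies
(G1), (G2) and (G3) for $\alpha$.
\end{definition}

Let $\ca$ be a small DG category. For $A\in\ca$, write $A^\wedge$ for the
DG module $\Hom_\ca(-,A)$. We use two classical facts about $\DA$, see
\cite[4.2 and 5.2]{Keller94} and \cite[Thm.~3.1]{Neeman96}.
\begin{itemize}
\item[(D1)] We have $\DA(A^\wedge,\Sigma^nM)=H^nM(A)$, and the only
localizing subcategory containing all the $A^\wedge$ is $\DA$.
\item[(D2)] A cohomological functor from $(\DA)^{op}$ to abelian groups
which takes coproducts to products is representable.
\end{itemize}

\subsection{Cell modules}
\label{ss:cell}
A \emph{cell module} is a DG $\ca$-module $M$ together with a homogeneous
basis of its underlying graded module, whose elements are called
\emph{cells}, such that there is no infinite chain of cells
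$b_0,b_1,\dots$ with $b_{i+1}$ occurring in $d(b_i)$ for all $i$. It is
\emph{$\alpha$-finite} if it has fewer than $\alpha$ cells. Up to
isomorphism, the $\alpha$-finite cell modules form a set. A
\emph{subcomplex} of $M$ is a DG submodule spanned by cells, and
$\Sub(M)$ denotes the set of $\alpha$-finite subcomplexes of $M$.

Shifts, direct sums and mapping cones of cell modules are cell modules in
the obvious way. So are the subcomplexes $K\subseteq M$ and the quotients
$M/K$, and the sequence $K\to M\to M/K$ extends to a distinguished
triangle of $\DA$. A subcomplex of a direct sum is a direct sum of
subcomplexes.

Only finitely many cells occur in each $d(b)$. By K\"onig's lemma, each
cell therefore lies in a finite subcomplex. Let $M_n$ be spanned by the
cells $b$ such that all chains starting at $b$ have at most $n$ terms.
Then $M$ is the union of the subcomplexes $M_n$, we have $M_0=0$, and
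$M_{n+1}/M_n$ is a direct sum of shifts of modules $A^\wedge$. Thus cell
modules are just semi-free modules with a chosen basis, and the following
is standard, see \cite[3.1]{Keller94} and \cite{Drinfeld}.
\begin{itemize}
\item[(D3)] Every object of $\DA$ is isomorphic to a cell module, and
every morphism of $\DA$ whose source is a cell module is represented by a
morphism of DG modules.
\end{itemize}

\begin{lemma}
\label{lem:cell}
\
\begin{itemize}
\item[a)] Any $\alpha$-small family of elements of a cell module $M$ lies
in a member of $\Sub(M)$. In particular, so does the image of a morphism
from an $\alpha$-finite cell module, and each member of $\Sub(M/K)$ is
contained in the image of a member of $\Sub(M)$.
\item[b)] If a class of cell modules is stable under shifts, direct sums
and mapping cones, then the objects of $\DA$ isomorphic to its members
form a localizing subcategory.
\item[c)] A triangulated subcategory of $\DA$ which contains the
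$A^\wedge$ and is stable under $\alpha$-small coproducts contains every
$\alpha$-finite cell module.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) holds because each element lies in a finite subcomplex, and b)
follows from (D3). For c), let $M$ be $\alpha$-finite. By induction, each
$M_n$ lies in the subcategory. If $\alpha=\aleph_0$, then $M=M_n$ for some
$n$. Otherwise, use the telescope triangle
$\bigoplus_nM_n\to\bigoplus_nM_n\to M\to\Sigma\bigoplus_nM_n$.
\end{proof}

\subsection{A factorization property}
The next proposition is the only place where we use (G2) and (G3) as
hypotheses.

\begin{proposition}
\label{prop:factor}
Let $\ct$ be a triangulated category with coproducts and $\cg$ a class of
objects, stable under $\Sigma$ and $\Sigma^{-1}$, which satisfies (G2) and
(G3) for $\alpha$. Let $L:\DA\to\ct$ be a triangle functor commuting with
coproducts. Then each morphism $G\to LM$, with $G\in\cg$ and $M\in\DA$,
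factors through $Lf$ for some morphism $f:C\to M$ of $\DA$ whose source is
an $\alpha$-finite cell module.
\end{proposition}

\begin{proof}
Call a cell module $M$ \emph{tame} if each morphism $x:G\to LM$ with
$G\in\cg$ factors through $LC\to LM$ for some $C\in\Sub(M)$. Since $L$ is
a triangle functor, this means that $x$ vanishes in $L(M/C)$. Call $M$
\emph{very tame} if $M/K$ is tame for every subcomplex $K$. The quotients
$M/K$ are then very tame as well.

\step{First} \emph{A direct sum $M=\bigoplus_iM_i$ of tame modules is
tame.} By assumption, for each $i$, the morphism
\[
\coprod_{C\in\Sub(M_i)}LC\longrightarrow LM_i
\]
induces a surjection on $\ct(G,-)$ for all $G\in\cg$. By (G2), a morphism
$x:G\to LM=\coprod_iLM_i$ lifts to the coproduct of the $LC$ over all
pairs $(i,C)$. By (G3), the lift involves fewer than $\alpha$ pairs. The
sum $C_0\subseteq M$ of the corresponding subcomplexes is $\alpha$-finite
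since $\alpha$ is regular, and $x$ factors through $LC_0$.

\step{Second} \emph{If $M'\subseteq M$ is a very tame subcomplex and
$M/M'$ is tame, then $M$ is tame.} Let $x:G\to LM$. As $M/M'$ is tame,
lemma~\ref{lem:cell}~a) gives $C\in\Sub(M)$ such that $x$ vanishes in
$L(M/(M'+C))$. Hence the image of $x$ in $L(M/C)$ comes from a morphism
\[
y:G\longrightarrow L((M'+C)/C).
\]
The module $(M'+C)/C=M'/(M'\cap C)$ is tame. So there is $C'\in\Sub(M')$
such that $y$ vanishes in $L((M'+C)/(C'+C))$. Then $x$ vanishes in
$L(M/(C'+C))$, and $C'+C$ is $\alpha$-finite.

\step{Third} \emph{Conclusion.} The $A^\wedge$ are very tame because they
have one cell, and very tame modules are stable under shifts. They are
stable under direct sums by the first step, since a quotient of
$\bigoplus M_i$ by a subcomplex has the form $\bigoplus M_i/K_i$. If $M'$
and $M/M'$ are very tame, so is $M$: for a subcomplex $K\subseteq M$,
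apply the second step to $(M'+K)/K\subseteq M/K$. In particular, very tame
modules are stable under mapping cones. By lemma~\ref{lem:cell}~b) and
(D1), every object of $\DA$ is isomorphic to a tame module.
\end{proof}

\section{Localization of derived categories}
\label{s:loc}

\subsection{Triangle quotients}
\label{ss:quot}
Let $\cn$ be a localizing subcategory of $\DA$ and $Q:\DA\to\DA/\cn$ the
quotient functor. Let $\cn^\perp$ be the triangulated subcategory of the
objects $M$ with $\DA(N,M)=0$ for all $N\in\cn$. We recall the following
from \cite[Ch.~2, Cor.~3.2.11 and \S9.1]{Neeman01}, see also
\cite[\S4]{Krause10}.
\begin{itemize}
\item[(Q1)] The morphism $Qt$ is invertible if and only if the cone of $t$
lies in $\cn$, and each morphism of $\DA/\cn$ has the form
$(Qt)^{-1}\circ Qg$. The quotient has coproducts and $Q$ preserves them.
A priori, its morphisms between two objects form only a class.
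\item[(Q2)] If $Q$ has a right adjoint, then this adjoint is fully
faithful and $Q$ restricts to a triangle equivalence
$\cn^\perp\to\DA/\cn$.
\end{itemize}

\subsection{Quotients by a set of objects}
Suppose now that $\cn$ is generated by a set $\cs$. By (D3), we may assume
that $\cs$ consists of cell modules. We choose $\alpha$ so that they are
all $\alpha$-finite.

\begin{lemma}
\label{lem:roof}
Let $C$ be an $\alpha$-finite cell module and $M$ a cell module. Each
morphism $x:QC\to QM$ can be written as $Qi\circ(Qs)^{-1}\circ Qf$ for a
diagram
\[
C\xrightarrow{\ f\ }E\xleftarrow{\ s\ }M'\xrightarrow{\ i\ }M
\]
where $E$ is an $\alpha$-finite cell module and $i$ is the inclusion of a
member of $\Sub(M)$.
\end{lemma}

\begin{proof}
Let $\cz$ be the class of cell modules $Z$ such that each member of
$\Sub(Z)$ is contained in a member of $\Sub(Z)$ which belongs to $\cn$. It
contains $\cs$, and it is stable under shifts and, as $\alpha$ is regular,
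under direct sums. Let $u:Z\to Y$ be a morphism of DG modules from
$Z\in\cz$ to a cell module $Y$. Choosing first $Z'$ and then $Y'$, we see
that
\begin{itemize}
\item[($*$)] each member of $\Sub(\cone(u))$ is contained in a subcomplex
$\cone(Z'\to Y')$, where $Z'\in\Sub(Z)$ belongs to $\cn$ and
$Y'\in\Sub(Y)$ contains $u(Z')$.
\end{itemize}
If $Y\in\cz$, we can enlarge $Y'$ so that it belongs to $\cn$, and then
$\cone(Z'\to Y')$ belongs to $\cn$. Hence $\cz$ is stable under mapping
cones. By lemma~\ref{lem:cell}~b), each object of $\cn$ is isomorphic to a
member of $\cz$.

Now write $x=(Qt)^{-1}\circ Qg$. The cone of $t$ lies in $\cn$, so we may
assume that $t$ is the inclusion of $M$ into $\cone(u)$ for a morphism of
DG modules $u:Z\to M$ with $Z\in\cz$. By (D3), we may also assume that
$g:C\to\cone(u)$ is a morphism of DG modules. By
lemma~\ref{lem:cell}~a) and ($*$), its image lies in an $\alpha$-finite
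subcomplex $E=\cone(Z'\to M')$ with $Z'\in\cn$ and $M'\in\Sub(M)$. Let
$f:C\to E$ be induced by $g$, and let $s:M'\to E$ and $j:E\to\cone(u)$ be
the inclusions. Then $Qs$ is invertible because $E/M'=\Sigma Z'$. The
claim follows from $g=jf$ and $js=ti$.
\end{proof}

The following is the case of Neeman's localization theorem
\cite{Neeman01} which we need, cf.\ \cite[Thm.~3.10]{Porta}.

\begin{theorem}
\label{thm:quot}
Let $\cn\subseteq\DA$ be a localizing subcategory generated by a set. Then
$\DA/\cn$ is well generated, and $Q$ restricts to a triangle equivalence
$\cn^\perp\to\DA/\cn$.
\end{theorem}

\begin{proof}
By lemma~\ref{lem:roof}, the morphisms from $QA^\wedge$ to any object form
a set. The objects $M$ such that the morphisms from $QM$ to any object
form a set make up a localizing subcategory, which is $\DA$ by (D1). So
(D2) applies to the functors $\Hom(Q(-),Y)$, and $Q$ has a right adjoint
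$R$. The last assertion now follows from (Q2).

Let $\cg$ be a set of objects with $\Sigma\cg=\cg$ which represents, up to
isomorphism, the $QC$ for $\alpha$-finite cell modules $C$. If $Y$
receives no non zero morphism from $\cg$, then $RY=0$ by adjunction and
(D1), hence $Y=0$. This is (G1).

Let $(M_i)$ be a family of cell modules. By lemma~\ref{lem:roof}, a
morphism $x:QC\to\coprod QM_i=Q(\bigoplus M_i)$ factors through
\[
\coprod QM_i'\longrightarrow\coprod QM_i,
\]
where $M_i'\in\Sub(M_i)$ and fewer than $\alpha$ of the $M_i'$ are non
zero. This gives (G3). If morphisms $X_i\to QM_i$ induce surjections on
$\Hom(G,-)$ for all $G\in\cg$, then each $QM_i'\to QM_i$ lifts to $X_i$,
so that $x$ lifts to $\coprod X_i$. This gives (G2).
\end{proof}

\section{The Popescu-Gabriel theorem for triangulated categories}
\label{s:main}

\subsection{Algebraic triangulated categories}
\label{ss:alg}
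We need three standard facts. For the first two, see \cite[4.3]{Keller94}
and \cite[3.6]{Keller06}; for the third, see \cite[1.6]{KV}.
\begin{itemize}
\item[(A1)] The category $\DA$ and its triangulated subcategories are
algebraic.
\item[(A2)] The stable category of a Frobenius category is triangle
equivalent to $H^0(\ce)$, where $\ce$ is the DG category of acyclic
complexes of projective-injective objects. Here $H^0(\ce)$ is triangulated
by shifts and mapping cones, and
$H^n\Hom_\ce(X,Y)=H^0\Hom_\ce(X,\Sigma^nY)$.
\item[(A3)] A left adjoint of a triangle functor is a triangle functor, in
such a way that the unit and the counit are morphisms of triangle
functors.
\end{itemize}

Let $\ct=H^0(\ce)$ be algebraic, with coproducts and with a set $\cg$ of
$\alpha$-good generators. Let $\cu$ be the smallest triangulated
subcategory which contains $\cg$ and is stable under $\alpha$-small
coproducts. It is reached from $\cg$ in $\alpha$ steps by adjoining
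shifts, cones and $\alpha$-small coproducts, so it is essentially small.
Let $\ca$ be the full DG subcategory of $\ce$ on a set of representatives
of the isomorphism classes of $\cu$. The functor
\[
F:\ct\longrightarrow\DA,\qquad X\longmapsto\Hom_\ce(-,X)|_\ca
\]
commutes with shifts and mapping cones, so it is a triangle functor. It
takes $A\in\ca$ to $A^\wedge$. By (D1), it induces bijections
\begin{equation}
\label{eq:yoneda}
\ct(U,X)\xrightarrow{\ \sim\ }\DA(FU,FX),\qquad U\in\cu,\ X\in\ct .
\end{equation}

\begin{lemma}
\label{lem:adj}
The functor $F$ has a left adjoint $L$. For $U\in\cu$, we have
$LFU\cong U$, and the unit $\eta$ is invertible at $FU$. In particular,
$L$ is fully faithful on the objects $FU$, $U\in\cu$.
\end{lemma}

\begin{proof}
Call $e:M\to FX$ \emph{universal} if $v\mapsto Fv\circ e$ is a bijection
$\ct(X,Y)\to\DA(M,FY)$ for all $Y$. We must show that each $M$ is the
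source of a universal morphism. For $U\in\cu$, the identity of $FU$ is
universal by \eqref{eq:yoneda}. This proves the assertions about $FU$, and
by (D1) it remains to see that the sources of universal morphisms form a
localizing subcategory.

They are stable under shifts. If the $M_i\to FX_i$ are universal, so is
the induced morphism $\bigoplus M_i\to F(\coprod X_i)$. Finally, let
$M_1\to M_2\to M_3\to\Sigma M_1$ be a distinguished triangle, and let
$e_i:M_i\to FX_i$ be universal for $i=1,2$. There is a morphism
$X_1\to X_2$ compatible with $M_1\to M_2$; let $X_3$ be its cone. Complete
$e_1,e_2$ to a morphism of triangles by $e_3:M_3\to FX_3$. By the five
lemma, $e_3$ is universal.
\end{proof}

By (A3), $L$ is a triangle functor. Being a left adjoint, it commutes with
coproducts.

\subsection{The $\alpha$-continuous derived category}
\label{ss:cont}
We keep these notations. Each $\alpha$-small family $(U_i)$ in $\cu$ gives
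a canonical morphism
\[
\sigma:\bigoplus FU_i\longrightarrow F\Bigl(\coprod U_i\Bigr).
\]
Up to isomorphism, the cones of these morphisms form a set. Let $\cn$ be
the localizing subcategory which they generate, and $Q$ the quotient
functor. An object $M$ lies in $\cn^\perp$ if and only if the maps
\begin{equation}
\label{eq:cont}
\DA\Bigl(F\bigl(\coprod U_i\bigr),\Sigma^nM\Bigr)\longrightarrow
\prod\DA(FU_i,\Sigma^nM)
\end{equation}
are bijective for all such families and all $n\in\Z$. Thus $\cn^\perp$ is
the \emph{$\alpha$-continuous derived category} $\DaA$ of
\cite[\S4]{Porta}. By \eqref{eq:yoneda}, it contains $FX$ for every
$X\in\ct$.

\begin{theorem}
\label{thm:image}
The functor $F$ is a localization functor with essential image
$\cn^\perp$.
\end{theorem}

\begin{proof}
\emph{First step. If $C$ is an $\alpha$-finite cell module, then
$LC\in\cu$ and $Q(\eta_C)$ is invertible.} The objects of $\DA$ with these
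two properties form a triangulated subcategory by (A3), and it contains
the $A^\wedge$ by lemma~\ref{lem:adj}. Let $(M_i)$ be an $\alpha$-small
family in this subcategory. Then $L(\bigoplus M_i)=\coprod LM_i$ lies in
$\cu$, and the unit at $\bigoplus M_i$ is the composition
\[
\bigoplus M_i\xrightarrow{\ \bigoplus\eta_{M_i}\ }\bigoplus FLM_i
\xrightarrow{\ \sigma\ }F\Bigl(\coprod LM_i\Bigr)
\]
of two morphisms inverted by $Q$. We conclude by
lemma~\ref{lem:cell}~c).

\step{Second} \emph{For $G\in\cg$ and $M\in\cn^\perp$, the map
\begin{equation}
\label{eq:L}
L:\DA(FG,M)\longrightarrow\ct(LFG,LM)
\end{equation}
is surjective.} Let $x:LFG\to LM$. Since $LFG\cong G$,
proposition~\ref{prop:factor} gives $x=Lf\circ y$ with $f:C\to M$,
$y:LFG\to LC$ and $C$ an $\alpha$-finite cell module. The cone of $\eta_C$
lies in $\cn$ and $M$ lies in $\cn^\perp$, so $f=h\circ\eta_C$ for some
$h:FLC\to M$. Both $G$ and $LC$ belong to $\cu$. By lemma~\ref{lem:adj},
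the morphism $L\eta_C\circ y:LFG\to LFLC$ is therefore of the form $Lz$.
Hence $x=L(hz)$.

\step{Third} \emph{The map \eqref{eq:L} is injective.} Suppose that
$Lm=0$, and form a distinguished triangle
\[
M'\xrightarrow{\ p\ }FG\xrightarrow{\ m\ }M\longrightarrow\Sigma M'.
\]
Then $M'\in\cn^\perp$, and $Lp$ has a section. By the second step, applied
to $M'$, this section has the form $Lq$. From $L(pq)=1$ and
lemma~\ref{lem:adj} we get $pq=1$. So $m=mpq=0$.

\step{Fourth} \emph{The unit $\eta_M$ is invertible for
$M\in\cn^\perp$.} The adjunction identifies \eqref{eq:L} with
$\DA(FG,\eta_M)$. Since $\Sigma\cg=\cg$, the cone $K$ of $\eta_M$
therefore satisfies $\DA(FG,\Sigma^nK)=0$ for all $G\in\cg$ and $n\in\Z$.
The objects $U\in\cu$ with $\DA(FU,\Sigma^nK)=0$ for all $n$ form a
triangulated subcategory. It is stable under $\alpha$-small coproducts by
\eqref{eq:cont}, because $K\in\cn^\perp$. So it equals $\cu$, and $K=0$ by
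(D1).

\step{Fifth} \emph{The counit $\eps_X:LFX\to X$ is invertible for
$X\in\ct$.} We have $F\eps_X\circ\eta_{FX}=1$ and $FX\in\cn^\perp$, so
$F\eps_X$ is invertible by the fourth step. Hence $F$ annihilates the cone
of $\eps_X$. This cone is zero by \eqref{eq:yoneda} and (G1).

\smallskip
The last two steps show that $F$ and $L$ are quasi-inverse equivalences
between $\ct$ and $\cn^\perp$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of theorem~\ref{thm:main}]
(ii) $\Rightarrow$ (i). By theorem~\ref{thm:quot}, the category $\DA/\cn$
is well generated and triangle equivalent to $\cn^\perp$, which is
algebraic by (A1).

(i) $\Rightarrow$ (ii). By (A2), we may assume that $\ct=H^0(\ce)$. Choose
a set of $\alpha$-good generators, and define $\ca$ and $\cn$ as in
\ref{ss:alg} and \ref{ss:cont}. Theorems~\ref{thm:image}
and~\ref{thm:quot} give triangle equivalences
\[
\ct\xrightarrow{\ F\ }\cn^\perp\xrightarrow{\ Q\ }\DA/\cn ,
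\]
and $\cn$ is generated by a set.

Now let $\cu$ and $\alpha$ be as in the last assertion. We first note that
$\cu$ is essentially small, even if this is not assumed. By (ii), there is
an essentially surjective triangle functor $L$ from a derived category to
$\ct$ which commutes with coproducts. Apply
proposition~\ref{prop:factor}, for the class $\cu$, to an isomorphism
$U\to LM$. It shows that each $U\in\cu$ is a direct factor of some $LC$
with $C$ an $\alpha$-finite cell module. Up to isomorphism, such direct
factors form a set.

So we can choose a set $\cg\subseteq\cu$ with $\Sigma\cg=\cg$ which meets
every isomorphism class of $\cu$. It is a set of $\alpha$-good generators,
and the subcategory attached to it in \ref{ss:alg} is $\cu$ itself. By
theorem~\ref{thm:image}, the corresponding functor $F:\ct\to\DA$ is a
localization functor. By construction and (A2), the graded category
$H^*(\ca)$ is equivalent to $\cu_{gr}$, and $H^0(FX)=\ct(-,X)|_\cu$.
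\end{proof}

As in \cite{Porta}, the smallest cardinal gives back Keller's theorem
\cite[4.3]{Keller94}.

\begin{corollary}
A compactly generated algebraic triangulated category is triangle
equivalent to the derived category of a small DG category.
\end{corollary}

\begin{proof}
The shifts of a set of compact generators are $\aleph_0$-good generators.
For $\alpha=\aleph_0$, the morphisms $\sigma$ are invertible because $F$
is additive. So $\cn=0$, and $F$ is an equivalence by
theorem~\ref{thm:image}.
\end{proof}

\end{document}
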